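\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\wone}{\omega_1}
\newcommand{\wtwo}{\omega_2}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Labelled trees, Radon spaces and sequential compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in a ccc forcing extension, a compact Hausdorff space
$K$ which is not sequentially compact, although every finite Borel
measure on it is a Radon measure. Hence Fremlin's question, whether
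compact Radon spaces are sequentially compact, cannot be decided in
ZFC. We also show that $K$ embeds in a sequential $T_1$ space, which
settles a problem discussed by Nyikos.
\end{abstract}

\maketitle

\section{Introduction}

Topological spaces are assumed to be Hausdorff, with one exception in
Section \ref{sec:sub}. Recall that a finite Borel measure is a {\em
Radon measure} if the measure of each Borel set is the supremum of
the measures of its compact subsets. We are interested in the compact
spaces on which this regularity is automatic.

\begin{defn}[cf.\ {\cite[\S434]{fremlin}}]
A compact space is a {\em Radon space} if every finite Borel measure
on it is a Radon measure.
\end{defn}

Compact metrisable spaces are Radon, while Dieudonn\'e's measure shows
that $[0,\wone]$ is not. Accounts of the subject can be found in
\cite{gp} and \cite[Chapter 43]{fremlin}. In \cite[434Z]{fremlin},
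Fremlin asks whether every compact Radon space is sequentially
compact. The question is closely tied to the following property.

\begin{defn}[\cite{in}]
A space is {\em C-closed} if each of its countably compact subsets is
closed.
\end{defn}

The link is well known, and we include its short proof.

\begin{prop}\label{cclosed}
Every compact Radon space is C-closed.
\end{prop}

\begin{proof}
Let $Y$ be a countably compact subset of a compact space $K$, and let
$x \notin Y$ be in its closure. Extend the traces on $Y$ of the closed
neighbourhoods of $x$ to a maximal filter $\mathscr{F}$ of relatively
closed subsets of $Y$. By countable compactness, $\mathscr{F}$ is
closed under countable intersections. So the sets $E \subseteq K$ such
that $E$ or $K \setminus E$ includes a member of $\mathscr{F}$ form a
$\sigma$-algebra, which contains the closed sets by maximality. The
resulting $\{0,1\}$-valued Borel measure gives mass $1$ to
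$K \setminus \{x\}$ and vanishes on its compact subsets.
\end{proof}

Recall that a space is {\em sequential} if its sequentially closed
subsets are closed. Compact sequential spaces are sequentially
compact.

\begin{thm}[Ismail and Nyikos \cite{in}]\label{ismail}
If $2^{\aleph_0} < 2^{\aleph_1}$ then every compact C-closed space is
sequential.
\end{thm}

The same conclusion holds under Martin's axiom \cite{in} and in the
Cohen model \cite{dow}. In all of these situations, Fremlin's question
has a positive answer. The closest result in the other direction is
due to Dow.

\begin{thm}[Dow \cite{dow}]\label{dowthm}
It is consistent that there is a compact C-closed space which is not
sequential.
\end{thm}

Theorem \ref{dowthm} does not answer Fremlin's question, because the
converse of Proposition \ref{cclosed} is false: even a first countable
compact space can fail to be Radon \cite[\S439]{fremlin}. We shall
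prove that, consistently, there is a compactification $K$ of $\N$
which is a Radon space and in which no infinite subset of $\N$
converges (Theorem \ref{main}). This strengthens Theorem \ref{dowthm}
and shows that the question is independent of ZFC. No large cardinals
are used. By Theorem \ref{ismail}, no example can be given in ZFC.

The familiar compact spaces without non-trivial convergent sequences
are of no help here. By Proposition \ref{cclosed}, every non-isolated
point of a compact Radon space is the limit of a non-trivial sequence.
We have to supply many such sequences, while keeping them out of $\N$.

Like Dow, we use forcing together with Koszmider's $T$-algebras
\cite{koszmider}. The points of $K \setminus \N$ are the uncountable
branches of the binary tree of height $\wone$, and each node of the
tree carries a partition of $\N$. A Borel measure can misbehave in two
ways. It can follow a single branch, as Dieudonn\'e's measure does, or
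it can disperse at a countable level of the tree. We prevent the first
by forcing a decomposition of each branch into countably many locally
finite parts. We deal with the second by choosing the partitions
generically, which makes it almost impossible for a dispersed measure
to avoid its own support. Most of the work lies in showing that the
decompositions do not create convergent sequences in $\N$. For forcing
we follow \cite{kunen}.

\section{Labelled trees}\label{sec:trees}

This section is a version of Koszmider's construction
\cite{koszmider}, in a notation that suits our purpose. We regard $\N$
as a countably infinite set which is disjoint from the ordinals.

Let $\Sigma = 2^{<\wone}$, and write $s \preccurlyeq t$ if $t$ extends
$s$. A {\em subtree} is a set $T \subseteq \Sigma$ closed under initial
segments. A {\em path} of $T$ is an element of $2^{\leq\wone}$ whose
proper initial segments all belong to $T$, and a {\em branch} is a
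path with domain $\wone$. A {\em labelling} of $T$ assigns to each
$t \in T$ a partition of $\N$ into two sets $a(t,0)$ and $a(t,1)$.
Given a path $x$ and $\alpha < \dom x$, put
\[
a^x_\alpha = a(x\res\alpha,\,1-x(\alpha))
\qquad\text{and}\qquad
x^\alpha = (x\res\alpha)^\frown(1-x(\alpha)).
\]
Thus $a^x_\alpha$ is the set that $x$ rejects at level $\alpha$, and
$x^\alpha$ is the path that leaves $x$ there. Let $\B_x$ be the algebra
of subsets of $\N$ generated by the finite sets and the $a^x_\alpha$,
$\alpha < \dom x$. Let $I_x$ be the ideal of $\B_x$ generated by the
same sets. A subset of $\N$ is {\em $x$-large} if no member of $I_x$
includes it.

We call the labelling {\em coherent} if, for all $t \in T$ and $i<2$,
the set $a(t,i)$ is $t$-large and $a(t,i) \cap b \in I_t$ whenever
$b \in I_t$. All labellings below will be coherent.

\begin{lem}\label{ideal}
Let $x$ be a path. Then $I_x$ is a maximal ideal of $\B_x$. If
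$s \preccurlyeq x$, $b \in I_s$ and $c \in \B_x$, then
$b \cap c \in I_s$.
\end{lem}

\begin{proof}
If $\N$ were covered by a finite set and finitely many $a^x_\alpha$,
then for the largest $\alpha$ involved, $\N \setminus a^x_\alpha$ would
not be $(x\res\alpha)$-large. So $I_x$ is proper. It is maximal because
it contains a set of generators of $\B_x$.

The sets $c \subseteq \N$ such that $b \cap c \in I_s$ for all
$b \in I_s$ form an algebra which includes $\B_s$. Suppose that it
includes $\B_{x\res\alpha}$, where $\dom s \leq \alpha < \dom x$. If
$b \in I_s$ then $b \cap a^x_\alpha \in \B_{x\res\alpha}$ by coherence,
whence $b \cap a^x_\alpha = b \cap (b \cap a^x_\alpha) \in I_s$. The
second assertion follows by induction.
\end{proof}

Set $X_x = \N \cup \dom x$. If $c \in \B_x$ and $\beta < \dom x$, then
Lemma \ref{ideal} shows that $c \cap a^x_\beta$ belongs to
$\B_{x\res(\beta+1)} = \B_{x^\beta}$. We define
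\[
\ov{c} = c \cup \{\beta < \dom x : c \cap a^x_\beta \notin I_{x^\beta}\}
\subseteq X_x.
\]
The path in question will always be clear from the context.

\begin{lem}\label{bar}
Let $x$ be a path.
\begin{enumerate}
\item The map $c \mapsto \ov{c}$ is a Boolean homomorphism from $\B_x$
to the power set of $X_x$, and $\alpha \in \ov{a^x_\alpha}$ for all
$\alpha < \dom x$.
\item If $s \preccurlyeq x$ and $b \in I_s$, then $\ov{b} \subseteq X_s$,
and $\ov{b}$ is the same whether it is computed from $s$ or from $x$.
\item If $F,F' \subseteq X_x$ are finite and disjoint, then there is
$b \in I_x$ with $F \subseteq \ov{b}$ and $F' \cap \ov{b} = \varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $I_{x^\beta}$ is a maximal ideal of
$\B_{x^\beta}$ containing the complement of $a^x_\beta$. For (2), note
that $b \in I_{x^\beta}$ if $\dom s \leq \beta < \dom x$, and
$x^\beta = s^\beta$ if $\beta < \dom s$. In particular,
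$\ov{\{k\}} = \{k\}$ for $k \in \N$, and $\alpha$ is the largest
ordinal in $\ov{a^x_\alpha}$. These sets therefore cover $X_x$ and
separate its points, which gives (3).
\end{proof}

Now suppose that the whole of $\Sigma$ has been labelled. Let $K$ be
the Stone space of the algebra generated by the finite sets and all
the $a(t,i)$. It is a compactification of the discrete space $\N$. We
write $[c]$ for the clopen set determined by $c$, and for each path
$x$ we define the non-empty closed set
\[
K_x = K \setminus \bigcup\{[b] : b \in I_x\}.
\]
Clearly $K_\varnothing = K \setminus \N$, the set $K_t$ is the disjoint
union of $K_{t^\frown 0}$ and $K_{t^\frown 1}$, and
$K_x = \bigcap_{\alpha<\dom x} K_{x\res\alpha}$ if $\dom x$ is a limit
ordinal.

\begin{prop}\label{stone}
Let $x$ be a path of $\Sigma$.
\begin{enumerate}
\item Let $c \in \B_x$ and $\beta < \dom x$. Then
$K_{x^\beta} \subseteq [c]$ if $\beta \in \ov{c}$, and
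$K_{x^\beta} \cap [c] = \varnothing$ otherwise.
\item If $t \in \Sigma$ does not extend $x$, then $K_x$ is included in
$[a(t,0)]$ or in $[a(t,1)]$.
\item If $x$ is a branch then $K_x$ is a singleton.
\end{enumerate}
\end{prop}

\begin{proof}
Every ultrafilter $u \in K_{x^\beta}$ meets $\B_{x^\beta}$ in
$\B_{x^\beta} \setminus I_{x^\beta}$. In particular, it contains
$a^x_\beta$, so $c \in u$ if and only if
$c \cap a^x_\beta \notin I_{x^\beta}$. This is (1). Part (2) is clear
if $t$ is a proper initial segment of $x$. Otherwise, $x$ extends
$t^\beta$ for some $\beta < \dom t$, and we apply (1) to the path
$t^\frown 0$. Part (3) follows from (2).
\end{proof}

Accordingly, we identify $K \setminus \N$ with the set of branches. By
compactness, the sets $K \setminus [b]$, $b \in I_x$, form a base of
neighbourhoods of the branch $x$.

\section{The generic compactification}\label{sec:generic}

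We use two kinds of partial order. The first labels a new node. Let
$t \in \Sigma \setminus T$ be a path of a labelled subtree $T$. Let
$\CC_t$ be the countable set of pairs $(c_0,c_1)$ of disjoint members
of $I_t$, where stronger conditions have larger coordinates. Given a
generic filter, let $a(t,i)$ be the union of the sets $c_i$ occurring
in it. For $b \in I_t$, it is dense to have $b \subseteq c_0 \cup c_1$,
in which case $a(t,i) \cap b = c_i \cap b$. It is also dense to have
$c_i \not\subseteq b$. So we obtain a coherent labelling of
$T \cup \{t\}$.

The second is a variant of the orders used by Szentmikl\'ossy
\cite{szent} and Balogh \cite{balogh} to produce discrete subspaces.
Let $Y$ be a set of branches of $T$. For $D \subseteq Y \times \wone$,
put
\[
N(D) = \bigcup_{(y,\alpha) \in D}
\{y\} \times \big(\ov{a^y_\alpha} \cap \wone\big).
\]
This set includes $D$, and is countable if $D$ is. The members of
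$\QQ(Y)$ are the pairs $(f,n)$, where $n < \omega$ and $f$ is a finite
partial function from $Y \times \wone$ to $\{0,\dots,n-1\}$. We declare
that $(f',n') \leq (f,n)$ if $f' \supseteq f$, $n' \geq n$ and
\[
f'(z) \geq n \quad\text{for all } z \in (\dom f' \setminus \dom f) \cap N(\dom f).
\]
Any finite set can be added to $\dom f$, by giving the new points the
value $n$ and replacing $n$ by $n+1$. Hence $\QQ(Y)$ adds, for each
$y \in Y$, a function $g_y:\wone \to \omega$ such that
\begin{equation}\label{fto}
g_y \text{ is finite-to-one on } \ov{b} \cap \wone
\text{ for every } b \in I_y.
\end{equation}

\begin{lem}\label{amalg}
Let $(f,n) \in \QQ(Y)$, $r \subseteq f$ and
$D = \dom f \setminus \dom r$. Let $(f',n') \leq (r,n)$. Suppose that
$D \cap N(\dom f') = \varnothing$, and that $f'(z) \geq n$ for all
$z \in (\dom f' \setminus \dom r) \cap N(D)$. Then $(f,n)$ and
$(f',n')$ are compatible.
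\end{lem}

\begin{proof}
By the first assumption, $(f \cup f',n')$ is a condition extending
$(f',n')$. It extends $(f,n)$ because
$N(\dom f) = N(\dom r) \cup N(D)$.
\end{proof}

Starting from a model $V$ of GCH, we define a finite support iteration
$(\PP_\xi)_{\xi \leq \wtwo}$, and denote the corresponding extensions
by $V_\xi$. In $V_\xi$ we shall have a labelled subtree $T_\xi$, and an
injective function $\tau:T_\xi \to \xi$ recording the stage at which
each node was labelled. We start with $T_0 = \varnothing$ and take
unions at limits. The step from $\xi$ to $\xi+1$ is as follows.

If $\xi$ has cofinality $\wone$, let $Y_\xi$ be the set of branches
$y \in V_\xi$ of $T_\xi$ for which
\[
\sup_{\alpha<\wone} \tau(y\res\alpha) = \xi.
\]
We force with $\QQ(Y_\xi)$ and put $T_{\xi+1} = T_\xi$. At any other
stage, a bookkeeping function provides some
$s_\xi \in \Sigma \cap V_\xi$. If $s_\xi \in T_\xi$, we add a Cohen
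real and leave the tree unchanged. If not, let $t$ be the shortest
initial segment of $s_\xi$ outside $T_\xi$. We label $t$ by forcing
with $\CC_t$, and put $T_{\xi+1} = T_\xi \cup \{t\}$ and
$\tau(t) = \xi$. As $\CC_t$ is countable and atomless, this also adds a
Cohen real. Observe that $\tau$ increases strictly along each branch.

Lemma \ref{ccc} will show, by induction, that every $\PP_\xi$ is ccc.
The usual counting of names then gives $2^{\aleph_1} = \aleph_2$ in
every $V_\xi$. So the bookkeeping can be arranged to present each
member of $\Sigma \cap V_{\wtwo}$ at unboundedly many stages. A node
has only countably many initial segments, so $T_{\wtwo} = \Sigma$ in
$V_{\wtwo}$.

For the next three lemmas, we fix $\xi < \wtwo$ of cofinality $\wone$,
assume that $\PP_\xi$ is ccc, and work in $V_\xi$. Let
$y_1,\dots,y_m \in Y_\xi$ be distinct, where $m \geq 1$. We identify
$y_l$ with its index $l$, so that
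\[
Z = \{y_1,\dots,y_m\} \times \wone
\]
becomes a set in the ground model. For $\zeta \leq \xi$, let
$y_l[\zeta]$ be the restriction of $y_l$ to
$\{\alpha : \tau(y_l\res\alpha) < \zeta\}$, and put
$X(\zeta) = \bigcup_l \{l\} \times X_{y_l[\zeta]}$. A {\em $\zeta$-box}
is a set of the form
\[
\bigcup_{l=1}^m \{l\} \times \ov{b_l},
\qquad\text{where } b_l \in I_{y_l[\zeta]}.
\]
By Lemma \ref{bar} (2), each $\zeta$-box is a countable subset of
$X(\zeta)$ and belongs to $V_\zeta$. If $\zeta$ is a limit then each
$\zeta$-box is a $\zeta'$-box for some $\zeta' < \zeta$. If
$\zeta < \xi$ then there are only countably many $\zeta$-boxes.

A family of finite sets is {\em $\zeta$-free} if every $\zeta$-box is
disjoint from one of its members. When $\zeta = \xi$, we simply say
{\em box} and {\em free}. Fix $\zeta_0 < \xi$ which exceeds $\tau(t)$
whenever $t$ is an initial segment of two of the $y_l$. The next lemma
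is an argument of the kind used to obtain HFD spaces from Cohen reals;
see \cite{juhasz}.

\begin{lem}\label{persist}
Let $\zeta_0 \leq \zeta < \xi$.
\begin{enumerate}
\item Suppose that $\zeta = \tau(y_l\res\alpha)$. Let $\E \in V_\zeta$
be a set of pairs $(F,F')$ of disjoint finite subsets of $X(\zeta)$,
with $F' \subseteq \{l\} \times \N$, such that the sets $F \cup F'$ form
a $\zeta$-free family. Then
\[
\{F : (F,F') \in \E \text{ for some } F' \subseteq \{l\} \times a^{y_l}_\alpha\}
\]
is $(\zeta+1)$-free.
\item Every $\zeta$-free family of finite subsets of $X(\zeta)$ which
belongs to $V_\zeta$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $t = y_l\res\alpha = y_l[\zeta]$, $i = y_l(\alpha)$ and
$a = a(t,1-i)$. Since $t$ lies on none of the other branches, every
$(\zeta+1)$-box is included in $B \cup (\{l\} \times \ov{a})$ for some
$\zeta$-box $B$. Fix $B$, and argue in $V_\zeta$.

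Given $(c_0,c_1) \in \CC_t$, choose $(F,F') \in \E$ such that
$F \cup F'$ misses both $B$ and $\{l\} \times \ov{c_0 \cup c_1}$. Write
$F' = \{l\} \times e$ and $F_l = \{z : (l,z) \in F\}$. By Lemma
\ref{bar} (3), there is $b \in I_t$ with $F_l \subseteq \ov{b}$ and
$b \cap e = \varnothing$. Enlarge $c_i$ by $b \setminus c_{1-i}$, and
enlarge $c_{1-i}$ by $e$. The new condition forces $e \subseteq a$ and
$F_l \cap \ov{a} = \varnothing$. The assertion follows by genericity.

(2) We show by induction that the family is $\zeta'$-free whenever
$\zeta \leq \zeta' \leq \xi$. No new boxes appear at limit stages, or
at stages which do not label a node on one of the $y_l$. At the
remaining stages, we apply (1) with every $F'$ empty.
\end{proof}

Let us say that a branch $x$ is {\em hitting} if, for every $x$-large
set $A$, the set $A \cap a^x_\alpha$ is infinite for all but countably
many $\alpha$. This is the property that we have to preserve. It is
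modelled on the eventually narrow sequences of Baumgartner and Dordal
\cite{bd}. Given a set $\E$ of pairs $(k,F)$, where $k \in \N$ and
$F \subseteq Z$ is finite, and given $A \subseteq \N$, we write
\[
\E[A] = \{F : (k,F) \in \E \text{ for some } k \in A\}.
\]

\begin{lem}\label{reflect}\mbox{}
\begin{enumerate}
\item Every free family of finite subsets of $Z$ has a countable free
subfamily.
\item Let $x$ be either one of the $y_l$, or a member of some
$Y_{\xi'}$, $\xi' < \xi$, which is hitting in $V_\xi$. Let $\E$ be a set
of pairs as above, such that $\E[\N \setminus b]$ is free for every
$b \in I_x$. Then there is a countable $\E' \subseteq \E$ such that, for
all but countably many $\alpha$, the family
$\E'[a^x_\alpha \setminus e]$ is free for every finite $e \subseteq \N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\E$ be any set of pairs as above. For a box $B$, put
\[
A_B = \{k : (k,F) \in \E \text{ for some } F \text{ disjoint from } B\}.
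\]
For $\delta < \wone$, let $\E_\delta$ consist of those $(k,F) \in \E$
with $F \subseteq \{1,\dots,m\} \times \delta$. We claim that there are
$\delta < \wone$ and $\eta \in [\zeta_0,\xi)$, with $\eta$ as large as
we please, such that
\begin{enumerate}
\item[(a)] $y_l[\eta] = y_l\res\delta$ for every $l$;
\item[(b)] $\E_\delta \in V_\eta$;
\item[(c)] if $B$ is an $\eta$-box and $k \in A_B$, then
$(k,F) \in \E_\delta$ for some $F$ disjoint from $B$.
\end{enumerate}
Fix a $\PP_\xi$-name for $\E$. In $V$, choose for each possible pair
$(k,F)$ a maximal antichain deciding whether it belongs to $\E$. Each
antichain is countable, so it lies in $\PP_\zeta$ for some
$\zeta < \xi$. We choose strictly increasing sequences $(\delta_j)$ in
$\wone$ and $(\eta_j)$ in $\xi$. Given $\delta_j$, take $\eta_j$ above
every $\tau(y_l\res\delta_j)$, and so large that $\PP_{\eta_j}$ includes
the antichains of all pairs with
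$F \subseteq \{1,\dots,m\} \times \delta_j$. Then take $\delta_{j+1}$ so
that $\tau(y_l\res\delta_{j+1}) \geq \eta_j$ for every $l$, and so that
$\E_{\delta_{j+1}}$ contains a witness for each true statement
`$k \in A_B$' in which $B$ is an $\eta_j$-box. The suprema $\delta$ and
$\eta$ of the two sequences satisfy (a), (b) and (c).

To prove (1) for a free family $\mathscr{F}$, fix $k \in \N$ and take
$\E = \{k\} \times \mathscr{F}$. The countable family
$\E_\delta[\N] \in V_\eta$ consists of subsets of $X(\eta)$ and is
$\eta$-free. So it is free, by Lemma \ref{persist} (2).

In (2), the assumption on $\E$ says that every $A_B$ is $x$-large. We
put $\E' = \E_\delta$. Suppose first that $x \in Y_{\xi'}$ is hitting,
and take $\eta > \xi'$. For all but countably many $\alpha$, the set
$a^x_\alpha$ has infinite intersection with $A_B$ for each of the
countably many $\eta$-boxes $B$. For these $\alpha$, the family
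$\E'[a^x_\alpha \setminus e]$ is $\eta$-free by (c). It belongs to
$V_\eta$, so it is free.

Now suppose that $x = y_l$. Fix a finite set $e$ and
$\alpha \geq \delta$, and consider the set of pairs
\[
\big\{\big(F,\{(l,k)\}\big) : (k,F) \in \E',\ k \notin e\big\} \in V_\eta.
\]
If $B$ is an $\eta$-box, determined by $b_1,\dots,b_m$, then we can
pick $k \in A_B \setminus (b_l \cup e)$. Hence, by (c), the sets
$F \cup \{(l,k)\}$ form an $\eta$-free family. By Lemma \ref{persist}
(2) this family is free, and in particular $\zeta$-free, where
$\zeta = \tau(x\res\alpha) \geq \eta$. Lemma \ref{persist} (1) shows
that $\E'[a^x_\alpha \setminus e]$ is $(\zeta+1)$-free. It belongs to
$V_{\zeta+1}$, so it is free by Lemma \ref{persist} (2).
\end{proof}

We shall apply the $\Delta$-system lemma in the following form. Given
uncountably many finite sets $S_\gamma \subseteq Y_\xi \times \wone$,
where $Y_\xi \neq \varnothing$, we can pass to an uncountable set of
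indices and find $y_1,\dots,y_m \in Y_\xi$ and a finite set
$R \subseteq Z$, such that
\begin{enumerate}
\item[($\Delta$1)] $S_\gamma = R \cup D_\gamma$, where the $D_\gamma$ are
disjoint from each other and from $N(R)$, and
\item[($\Delta$2)] each branch other than $y_1,\dots,y_m$ occurs as a
first coordinate in at most one $D_\gamma$.
\end{enumerate}
These properties persist if another branch is added to the list.

\begin{lem}\label{ccc}
The square of $\QQ(Y_\xi)$ is ccc in $V_\xi$.
\end{lem}

\begin{proof}
We may assume that $Y_\xi \neq \varnothing$. Take uncountably many
pairs of conditions $\big((f^0_\gamma,n^0),(f^1_\gamma,n^1)\big)$, where
without loss of generality the $n^i$ do not depend on $\gamma$. We may
assume that the sets $S_\gamma = \dom f^0_\gamma \cup \dom f^1_\gamma$
satisfy ($\Delta$1) and ($\Delta$2), and that the restrictions $r^i$ of
$f^i_\gamma$ to $R$ do not depend on $\gamma$. Then
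$(f^i_\gamma,n^i) \leq (r^i,n^i)$.

Since boxes are countable, the sets $D_\gamma \cap Z$ form a free
family. By Lemma \ref{reflect} (1), those with $\gamma$ in some
countable set $\Gamma$ already do so. Choose $\gamma' \notin \Gamma$
such that $D_{\gamma'}$ misses $N(S_\gamma)$ for every
$\gamma \in \Gamma$. As $N(D_{\gamma'}) \cap Z$ is included in a box,
there is $\gamma \in \Gamma$ such that $D_\gamma \cap Z$ misses
$N(D_{\gamma'})$. By ($\Delta$2), the whole of $D_\gamma$ misses
$N(D_{\gamma'})$. Lemma \ref{amalg} shows that $(f^i_{\gamma'},n^i)$ and
$(f^i_\gamma,n^i)$ are compatible for both $i$.
\end{proof}

It follows that $\PP_{\wtwo}$ is ccc. We shall use a standard
consequence of finite supports: if $\lambda$ has cofinality $\omega$,
then every uncountable set of ordinals in $V_\lambda$ has an uncountable
subset in some $V_\zeta$, $\zeta < \lambda$. Indeed, uncountably many of
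its elements are forced into it by conditions in the generic filter
that lie in a single $\PP_\zeta$. The proof of the next lemma is the
usual argument that an iteration like ours adds no branches to old
trees.

\begin{lem}\label{branches}
In $V_{\wtwo}$, every branch of $\Sigma$ belongs to some $Y_\xi$.
\end{lem}

\begin{proof}
Let $x$ be a branch. The ordinal $\xi = \sup_\alpha \tau(x\res\alpha)$
has cofinality $\wone$, and $x$ is a branch of $T_\xi$. We have to show
that $x \in V_\xi$. If not, let $\lambda > \xi$ be least such that
$x \in V_\lambda$. By the ccc, $\lambda < \wtwo$. The cofinality of
$\lambda$ is not $\omega$, because $x$ can be recovered from any
uncountable subset of $\{\tau(x\res\alpha) : \alpha < \wone\}$.

So $\lambda$ is a successor or has cofinality $\wone$. Regard
$V_{\lambda-1}$ or $V_\xi$, respectively, as the ground model. Let $p$
force that $\dot x$ is a branch of $T_\xi$ which lies in no $V_\zeta$,
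$\zeta < \lambda$. For each $\alpha < \wone$, choose $p_\alpha \leq p$
deciding $\dot x\res\alpha$. Choose $p^0_\alpha,p^1_\alpha \leq p_\alpha$
and incomparable nodes $t^0_\alpha,t^1_\alpha$, such that $p^i_\alpha$
forces $t^i_\alpha \preccurlyeq \dot x$. We obtain a contradiction if we
find $\alpha < \beta$ such that both $t^i_\alpha$ have length less than
$\beta$, and $p_\beta$ is compatible with both $p^i_\alpha$.

If $\lambda$ is a successor, pass to an uncountable set of indices on
which the requirement on lengths holds for all $\alpha < \beta$. The
square of the forcing at stage $\lambda-1$ is ccc, so two of the pairs
$(p^0_\alpha,p^1_\alpha)$ are compatible, and we are done.

Otherwise, let $(\lambda_\alpha)_{\alpha<\wone}$ be continuous, strictly
increasing and cofinal in $[\xi,\lambda)$. We can choose $p^0_\alpha$ and
$p^1_\alpha$ to have the same restriction $r_\alpha$ to $\lambda_\alpha$.
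If we could not, then $p_\alpha$ would force $\dot x$ to be the union of
all $t$ for which some $q \leq p_\alpha$ forces
$t \preccurlyeq \dot x$ and has $q\res\lambda_\alpha$ in the generic
filter, and this union lies in $V_{\lambda_\alpha}$. Since supports are
finite, the pressing down lemma yields $\zeta < \lambda$ and an
uncountable set of $\alpha$ for which
$r_\alpha$ is supported below $\zeta$ and $\lambda_\alpha > \zeta$. Thin
out this set so that, whenever $\alpha < \beta$ belong to it, both
$p^i_\alpha$ are supported below $\lambda_\beta$ and both $t^i_\alpha$ have
length less than $\beta$. By the ccc, it contains $\alpha < \beta$ with
$r_\alpha$ and $r_\beta$ compatible. The supports of $p^0_\beta$ and
$p^i_\alpha$ meet only below $\zeta$, so $p^0_\beta$ is compatible with
both $p^i_\alpha$.
\end{proof}

\begin{prop}\label{hitting}
In $V_{\wtwo}$, every branch of $\Sigma$ is hitting.
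\end{prop}

\begin{proof}
By Lemma \ref{branches}, we may take $x \in Y_{\xi'}$. We prove that
$x$ is hitting in $V_\lambda$ by induction on $\lambda > \xi'$.

Observe that $x$ fails to be hitting if and only if there are an
uncountable $S \subseteq \wone$ and a finite $e \subseteq \N$ such that
$\N \setminus \bigcup_{\alpha \in S} (a^x_\alpha \setminus e)$ is
$x$-large. This property of $S$ passes to its uncountable subsets. So
the induction continues at limits of cofinality $\omega$. It also
continues after forcing with a countable order, since every
uncountable set of ordinals in such an extension has an uncountable
subset in the previous model. At limits of uncountable cofinality, no
new subsets of $\N$ appear.

There remains the case $\lambda = \xi+1$, where $\xi \geq \xi'$ has
cofinality $\wone$ and $Y_\xi \neq \varnothing$. Work in $V_\xi$, where
either $x \in Y_\xi$ or $x$ is hitting. Suppose that some condition in
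$\QQ(Y_\xi)$ forces that $x$ is not hitting. Then there are a name
$\dot A$ which every condition forces to be $x$-large, a finite set
$e \subseteq \N$, an uncountable $S \subseteq \wone$, and conditions
$(f_\alpha,n)$, $\alpha \in S$, such that
\begin{equation}\label{miss}
(f_\alpha,n) \Vdash \dot A \cap a^x_\alpha \subseteq e.
\end{equation}
We may assume that the sets $\dom f_\alpha = R \cup D_\alpha$ satisfy
($\Delta$1) and ($\Delta$2), and that all the $f_\alpha$ have the same
restriction $r$ to $R$. If $x \in Y_\xi$, we include it among
$y_1,\dots,y_m$.

For $q = (f',n') \leq (r,n)$, put
\[
F(q) = \{z \in (\dom f' \setminus R) \cap Z : f'(z) < n\},
\]
and define
\[
\E = \{(k,F(q)) : q \leq (r,n) \text{ and } q \Vdash k \in \dot A\}.
\]
We check that $\E[\N \setminus b]$ is free for each $b \in I_x$. Given a
box $B$, there is a finite $D \subseteq Z$ with
$B \cap Z \subseteq N(D)$. Extend $r$ to $r'$ by giving the value $n$
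to each point of $D \setminus R$. Then $(r',n+1) \leq (r,n)$. Since
$\dot A$ is forced to be $x$-large, there are $k \notin b$ and
$q \leq (r',n+1)$ with $q \Vdash k \in \dot A$. The condition $q$
assigns no value below $n$ to a point of $N(D) \setminus R$. Hence
$F(q)$ misses $B$, as required.

Let $\E'$ be given by Lemma \ref{reflect} (2). For each member of $\E'$,
choose a condition witnessing that it belongs to $\E$, and let $C$ be
the union of the domains of these countably many conditions. By
($\Delta$1) and ($\Delta$2), all but countably many $\alpha \in S$ have
the following properties:
\begin{enumerate}
\item[(a)] $\E'[a^x_\alpha \setminus e]$ is free;
\item[(b)] $D_\alpha \cap N(C) = \varnothing$;
\item[(c)] no branch other than $y_1,\dots,y_m$ occurs in both
$D_\alpha$ and $C$.
\end{enumerate}
Fix such an $\alpha$. By (a), there is $(k,F) \in \E'$ with
$k \in a^x_\alpha \setminus e$ and $F \cap N(D_\alpha) = \varnothing$.
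Let $(f',n')$ be its witness. If
$z \in (\dom f' \setminus R) \cap N(D_\alpha)$, then $z \in Z$ by (c), and
$z \notin F$, so $f'(z) \geq n$. By (b) and Lemma \ref{amalg}, $(f',n')$
is compatible with $(f_\alpha,n)$. As $(f',n')$ forces $k \in \dot A$,
this contradicts (\ref{miss}).
\end{proof}

\begin{defn}
The {\em generic compactification} is the space $K$ of Section
\ref{sec:trees}, formed in $V_{\wtwo}$ from the labelling of
$\Sigma = T_{\wtwo}$.
\end{defn}

\begin{thm}\label{main}
In $V_{\wtwo}$, the generic compactification is a Radon space in which
no infinite subset of $\N$ converges.
\end{thm}

\begin{proof}
Suppose that an infinite set $A \subseteq \N$ converges. Its limit is a
branch $x$, and $A \cap b$ is finite for every $b \in I_x$. Then $A$ is
$x$-large and has finite intersection with every $a^x_\alpha$, contrary
to Proposition \ref{hitting}.

To show that $K$ is Radon, it is enough to prove that
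\begin{equation}\label{goal}
\mu\Big(\bigcup\{W : W \text{ is clopen and } \mu(W) = 0\}\Big) = 0
\end{equation}
for every finite Borel measure $\mu$ on $K$. Indeed, let $\mu$ be such
a measure and let $O$ be open. Choose a countable union $O'$ of clopen
subsets of $O$ with the largest possible measure. Applying (\ref{goal})
to $E \mapsto \mu(E \setminus O')$ gives $\mu(O \setminus O') = 0$. Now
the Borel sets $E$ such that both $E$ and $K \setminus E$ can be
approximated in measure by compact subsets form a $\sigma$-algebra, and
we have just seen that it contains the open sets.

Suppose that (\ref{goal}) fails for $\mu$. After restricting $\mu$ to
the union in question, we may assume that $\mu \neq 0$ and that $\mu$
is concentrated on the union $U$ of its null clopen sets. In
particular, all points are null, and so is $\N$. We shall reach a
contradiction by proving that $\mu(U) = 0$.

First, we show that the subtree
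\[
T = \{t \in \Sigma : \mu(K_t) > 0\}
\]
has no branch. If $x$ is a branch of $T$, then the non-increasing
function $\alpha \mapsto \mu(K_{x\res\alpha})$ is constant and positive
from some $\alpha_0 < \wone$ onwards. So $\mu(K_{x^\beta}) = 0$ for
$\beta \geq \alpha_0$, and we have a partition
\[
K_{x\res\alpha_0} = \{x\} \cup \bigcup_{\alpha_0 \leq \beta < \wone} K_{x^\beta}.
\]
By Lemma \ref{branches}, there is a function $g_x$ satisfying
(\ref{fto}). Fix $n < \omega$. Each point of $K \setminus \{x\}$ lies in
some $[b]$, $b \in I_x$, and by Proposition \ref{stone} (1), this set
meets $K_{x^\beta}$ only if $\beta \in \ov{b}$. Hence the closed sets
$K_{x^\beta}$ with $\beta \geq \alpha_0$ and $g_x(\beta) = n$ form a
locally finite family in $K \setminus \{x\}$. The union of any subfamily
is therefore Borel. In this way, $\mu$ induces a finite measure on all
subsets of a set of cardinality at most $\aleph_1$, which vanishes on
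singletons. By Ulam's theorem, that measure is zero. Summing over $n$
gives $\mu(K_{x\res\alpha_0}) = 0$, which is not the case.

It follows that $T$ is countable. Otherwise, for some $\varepsilon > 0$,
the subtree $\{t : \mu(K_t) \geq \varepsilon\}$ is uncountable. Its
levels are finite, so it contains a node $t_\alpha$ of each length
$\alpha < \wone$. The pointwise limit of the $t_\alpha$ along a uniform
ultrafilter on $\wone$ is then a branch of $T$.

Let $L$ be the set of minimal nodes of $\Sigma \setminus T$. The sets
$K_t$, $t \in L$, are null and partition $K \setminus \N$. Let
$\mathfrak{A}$ be the countable algebra generated by the finite sets
and the $a(s,i)$, $s \in T$, and put
\[
\mathscr{N} = \{c \in \mathfrak{A} : \mu([c]) = 0\}.
\]
Note that $\B_t \subseteq \mathfrak{A}$ for all $t \in L$. Being a
countable family of subsets of $\N$, $\mathscr{N}$ belongs to $V_\eta$
for some $\eta < \wtwo$. We set aside two parts of $L$, namely
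\begin{align*}
L_0 &= \{t \in L : K_t \subseteq [c] \text{ for some } c \in \mathscr{N}\},\\
L_1 &= \{t \in L : \tau(t) < \eta\}.
\end{align*}

Clearly, $\bigcup_{t \in L_0} K_t$ is included in a null Borel set. The
same is true of $L_1$. To see this, let $\pi$ be the natural map from
$K$ onto the Stone space $M$ of $\mathfrak{A}$, which is compact and
metrisable. By Proposition \ref{stone} (2), $\pi$ is constant on each
$K_t$, $t \in L$. Distinct members of $L$ split at a node of $T$, so the
fibres of $\pi$ are exactly these sets and the points of $\N$. Thus the
image of $\mu$ is a Borel measure on $M$ which vanishes on points. Up
to a scalar, it is Borel isomorphic to Lebesgue measure on $[0,1]$
\cite[Theorem 17.41]{kechris}. Every set of at most $\aleph_1$ reals is
included in some $V_\xi$, $\xi < \wtwo$, and is Lebesgue null, because a
Cohen real makes the reals of the previous model null \cite{bj}. As
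$\tau$ is injective, $L_1$ has cardinality at most $\aleph_1$. So
$\pi(\bigcup_{t \in L_1} K_t)$ is included in a null Borel set, and we
take its preimage.

To finish, we show that $K_t \cap U = \varnothing$ whenever
$t \in L \setminus (L_0 \cup L_1)$. Put
$\mathscr{C} = I_t \setminus \mathscr{N}$. Its members determine clopen
sets of positive measure, and $\mathscr{C} \in V_{\tau(t)}$ because
$\tau(t) \geq \eta$. Let $x$ be any branch extending $t$. We claim
that, for $\dom t \leq \alpha \leq \wone$,
\begin{equation}\label{support}
\text{each member of } I_{x\res\alpha}
\text{ is disjoint from some member of } \mathscr{C}.
\end{equation}

Let $b \in I_t$. The set $K \setminus [b]$ includes $K_t$, so it has
positive measure, since $t \notin L_0$. It is the union of the null set
$K_t$ and the countably many sets $[b' \setminus b]$, $b' \in I_t$. So
some $b' \setminus b$ belongs to $\mathscr{C}$, and (\ref{support})
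holds for $\alpha = \dom t$. Limit steps are immediate.

Assume (\ref{support}) for some $\alpha < \wone$, and put
$s = x\res\alpha$ and $i = x(\alpha)$. Each member of
$I_{x\res(\alpha+1)}$ is included in $b \cup a(s,1-i)$ for some
$b \in I_s$. Given $(c_0,c_1) \in \CC_s$, we can choose
$c \in \mathscr{C}$ disjoint from $b \cup c_0 \cup c_1$, and add it to
$c_i$. Hence
\[
\{(c_0,c_1) \in \CC_s : c \subseteq c_i \setminus b
\text{ for some } c \in \mathscr{C}\}
\]
is dense in $\CC_s$. This set belongs to $V_{\tau(s)}$, as
$\tau(s) \geq \tau(t)$. By genericity, some member of $\mathscr{C}$ is
included in $a(s,i) \setminus b$. This proves (\ref{support}).

Taking $\alpha = \wone$, we see that every neighbourhood
$K \setminus [b]$ of $x$ has positive measure, so $x \notin U$.
Therefore $U$ is included in
$\N \cup \bigcup_{t \in L_0 \cup L_1} K_t$, and $\mu(U) = 0$. This is the
required contradiction.
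\end{proof}

\begin{cor}
If ZFC is consistent, then it neither proves nor refutes that every
compact Radon space is sequentially compact.
\end{cor}

\begin{proof}
The statement holds under CH, by Proposition \ref{cclosed} and Theorem
\ref{ismail}. It fails in $V_{\wtwo}$, by Theorem \ref{main}.
\end{proof}

\section{The space $K$ is subsequential}\label{sec:sub}

A space is {\em subsequential} if it embeds in a sequential space,
which need not be Hausdorff \cite{fr}. A compact subspace of a
Hausdorff sequential space is closed, and hence sequential. Nyikos
\cite{nyikos} discusses the problem of whether, consistently, a compact
Hausdorff space can be subsequential without being sequential. Our
space $K$ is not sequential, because $\N$ is sequentially closed in it.
We show here that it is subsequential. The proof uses only Section
\ref{sec:trees} and the fact that $K$ is C-closed, so it is not special
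to our model. The idea of treating one non-isolated point at a time
comes from \cite{fr}.

Given a branch $x$, let $M_x$ be the Stone space of $\B_x$, and let
$\pi_x:K \to M_x$ be the natural surjection. By Lemma \ref{bar} and
Proposition \ref{stone}, its fibres are the points of $\N$, the sets
$K_{x^\beta}$, and $\{x\}$. So we can write $M_x = X_x \cup \{\infty\}$.
The sets $\ov{b}$, $b \in I_x$, are then countable, compact and open,
and their complements form a base at $\infty$.

Recall that the {\em Alexandrov duplicate} of $M_x$ is the set
$M_x \times \{0,1\}$, where the points $(z,1)$ are isolated and $(z,0)$
has the basic neighbourhoods $(O \times \{0,1\}) \setminus \{(z,1)\}$,
with $O$ an open neighbourhood of $z$.

\begin{lem}\label{duplicate}
The space $M_x$ and its Alexandrov duplicate are sequential.
\end{lem}

\begin{proof}
A sequence in $M_x$ either converges to $\infty$ or has a subsequence
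in one of the compact metrisable sets $\ov{b}$. So $M_x$ is
sequentially compact, and any sequentially closed $E \subseteq M_x$ is
countably compact. As $\pi_x$ is perfect, $\pi_x^{-1}(E)$ is countably
compact too. It is closed by Proposition \ref{cclosed} and Theorem
\ref{main}, and therefore so is $E$.

Now let $E$ be sequentially closed in the duplicate, and let $E'$ be its
projection to $M_x$. If a sequence in $E' \setminus \{z\}$ converges to
$z$, then $(z,0) \in E$. In particular, $E'$ is sequentially closed, and
hence closed. Suppose that $(z,0) \notin E$ lies in the closure of $E$.
Then $z$ lies in the closure of $E' \setminus \{z\}$, so some sequence
in this set converges to a point outside it. That point can only be
$z$, which gives the contradiction $(z,0) \in E$.
\end{proof}

\begin{prop}
The generic compactification embeds in a sequential $T_1$ space.
\end{prop}

\begin{proof}
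Let $J$ be the set of pairs $j = (x,\sigma)$, where $x$ is a branch and
$\sigma:X_x \to K$ is any function with $\pi_x(\sigma(z)) = z$ for all
$z$. Put
\[
H = K \cup \{(j,z) : j = (x,\sigma) \in J,\ z \in X_x\}.
\]
For $j = (x,\sigma)$, define $\varphi_j$ from the Alexandrov duplicate
of $M_x$ to $H$ by
\[
\varphi_j(z,0) = (j,z), \quad \varphi_j(z,1) = \sigma(z)
\quad (z \in X_x), \qquad
\varphi_j(\infty,0) = \varphi_j(\infty,1) = x.
\]
Give $H$ the finest topology making every $\varphi_j$ continuous. By
Lemma \ref{duplicate}, $H$ is a quotient of a sum of sequential spaces,
so it is sequential. It is $T_1$, because each point has a finite
preimage under each $\varphi_j$. We check that $H$ induces the original
topology on $K$.

Let $O$ be open in $K$. For each $j = (x,\sigma)$ with $x \in O$, choose
$b_j \in I_x$ such that $K \setminus [b_j] \subseteq O$, and adjoin to
$O$ the points $(j,z)$, $z \in X_x \setminus \ov{b_j}$. Call the
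resulting set $O^+$. If $x \notin O$, then $\varphi_j^{-1}(O^+)$
consists of isolated points. If $x \in O$, it consists of
$(M_x \setminus \ov{b_j}) \times \{0,1\}$ together with isolated points.
So $O^+$ is open in $H$, and $O^+ \cap K = O$.

Conversely, let $O$ be the trace on $K$ of an open subset of $H$, and
let $x \in O$ be a branch. Choose $j = (x,\sigma) \in J$ so that
$\sigma(z) \notin O$ whenever $\pi_x^{-1}(z) \not\subseteq O$. By the
continuity of $\varphi_j$ at $(\infty,0)$, there is $b \in I_x$ such
that $\sigma(z) \in O$ for all $z \in X_x \setminus \ov{b}$. The choice
of $\sigma$ now gives $K \setminus [b] \subseteq O$. Since the points of
$\N$ are isolated, $O$ is open in $K$.
\end{proof}

Thus it is consistent that there is a compact Hausdorff subsequential
space which is not sequential.

\end{document}
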